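\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\Hi}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The best constant in Young's inequality\\ for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
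\maketitle

\begin{abstract}
We show that the constant $1$ in Young's inequality for a locally compact quantum group can be improved exactly when there are no almost group-like projections, apart from finitely many extreme twists by the scaling group. For trivial scaling group we prove Fournier's dichotomy: either there is an integrable group-like projection, or the best constant is below a universal constant smaller than $1$. We show that this dichotomy fails in general.
\end{abstract}

\section{INTRODUCTION}
Throughout, $1\le p,q,r\le\infty$, $\frac1p+\frac1q=1+\frac1r$, and primes denote conjugate exponents. On a locally compact group with modular function $\delta_0$, Young's inequality reads $\|f*g\delta_0^{1/p'}\|_r\le\|f\|_p\|g\|_q$, see \cite{KlRu}. Beckner \cite{Beck} found the best constant on $\mathbb R^n$. Fournier \cite{Four} proved a dichotomy for unimodular groups and $1<p,q,r<\infty$: either the group has a compact open subgroup and the best constant is $1$, or the best constant is at most a number $C_{p,q}<1$ independent of the group. By work of Satomi \cite{Sat}, one can take for $C_{p,q}$ the constant of $\mathbb R$.

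For a locally compact quantum group $\G$, Liu, Wang and Wu \cite{LWW} proved
\begin{equation}\label{LWW}
\|x*\rho_{-i/p'}(y)\|_r\le\|x\|_p\|y\|_q\qquad(1\le p,q,r\le2).
\end{equation}
They obtained all exponents when the scaling group $\tau$ is trivial and the left Haar weight $\varphi$ is tracial or right invariant. They also showed that the constant is optimal if there is an \emph{integrable group-like projection}, that is, a projection $h$ with $0<\varphi(h)<\infty$ and $\Delta(h)(1\ot h)=h\ot h$. Liu and Wu \cite{LW} described the equality cases for unimodular Kac algebras. Recently Wu and Yang \cite{WYb} reached all exponents, with constant $1$, by twisting the convolution with $\tau$. They described the equality cases at interior parameters for unimodular $\G$, and proved that the best constant is smaller than $1$ there for the real quantum $az+b$ group. This leaves two questions:
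\begin{itemize}
\item[1.] For which $\G$ can the constant $1$ be improved?
\item[2.] Does Fournier's dichotomy hold, with integrable group-like projections in place of compact open subgroups?
\end{itemize}

Let $\star$ and $\|\cdot\|_p$ be the convolution and the norms defined by the symmetric embedding of Section 2, and let $\delta$ be the modular element. For real $u,v$ put
\[
x*_{u,v}y=\tau_{-iv/2}(x)\star\tau_{iu/2}(y^\flat),\qquad y^\flat=\delta^{-1/2p'}\,y\,\delta^{-1/2p'},
\]
\[
m_\pm=\min\Big\{\frac1{p'}\mp u,\ \frac1{q'}\mp v,\ \frac1r\pm(u+v)\Big\},\qquad m=\frac{m_++m_-}2 .
\]
We call $(u,v)$ \emph{admissible} if $m_+,m_-\ge0$. The pair $(0,0)$ is always admissible. For $1<p,q,r<\infty$ the admissible pairs form a polygon, and $m>0$ except possibly at its vertices. Let $Y^{u,v}_{p,q}(\G)$ be the best constant in
\[
\|x*_{u,v}y\|_r\le Y^{u,v}_{p,q}(\G)\,\|x\|_p\|y\|_q ,
\]
and $Y_{p,q}=Y_{p,q}^{0,0}$. Inequality \eqref{LWW} is the case $(u,v)=(-1/p',1/q')$. If $\tau$ is trivial, all pairs give the same inequality.

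Call a projection $h$ \emph{invariant} if $0<\varphi(h)<\infty$ and $\sigma^\varphi_t(h)=\tau_t(h)=\delta^{it}h=h$ for all $t\in\mathbb R$. Put
\[
\kappa(\G)=\sup_{h\text{ invariant}}\frac{(\varphi\ot\varphi)\big((h\ot h)\Delta(h)(h\ot h)\big)}{\varphi(h)^2}\in[0,1],\qquad\sup\emptyset=0 .
\]
For a group, the quotient is the probability that the product of two random points of a set lies in that set. Thus $\kappa(\G)=1$ means that there are almost group-like projections.

\begin{main}[Theorem \ref{criterion}]
There is a universal constant $c>0$ such that, for every locally compact quantum group, all exponents and all admissible $(u,v)$,
\[
\kappa(\G)\le Y^{u,v}_{p,q}(\G)\le\exp\big(-c\,m\,(1-\kappa(\G))^{16}\big).
\]
In particular, if $m>0$, then the best constant is $1$ if and only if $\kappa(\G)=1$.
\end{main}

The second question has a positive answer for trivial scaling group, hence for all Kac algebras. No assumption on the Haar weights is needed.

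\begin{main}[Theorem \ref{fournier}]
Suppose that the scaling group of $\G$ is trivial and that $\G$ has no integrable group-like projection. Then for all exponents
\[
\|x*y\delta^{-1/p'}\|_r\le\exp\big(-4\cdot10^{-8}\min\{\tfrac1{p'},\tfrac1{q'},\tfrac1r\}\big)\|x\|_p\|y\|_q ,
\]
with the convolution and norms of \cite{LWW}. The Hausdorff--Young constant has a universal gap as well.
\end{main}

In general both halves of the dichotomy fail.

\begin{main}[Corollary \ref{attained}, Theorems \ref{adele} and \ref{etwo}]
Let $1<p,q,r<\infty$. For every $\G$, the inequality $\|x*_{0,0}y\|_r\le\|x\|_p\|y\|_q$ has a nonzero equality case if and only if $\G$ has an integrable group-like projection. There is a quantum group with no such projection and with $Y^{u,v}_{p,q}=1$ for all admissible $(u,v)$. There are quantum groups with $Y_{p,q}<1$ arbitrarily close to $1$.
\end{main}

We claim no novelty for the bound $Y^{u,v}_{p,q}\le1$. Twisted inequalities with constant $1$, parametrized differently, are due to \cite{WYb}. Our criterion leaves out the vertices with $m=0$, which include \eqref{LWW} when $\tau$ is nontrivial. Some such exception is to be expected: for $1<p,q<2\le r<\infty$, the example in \cite{WYb} has norm $1$ exactly at the vertices of its parameter region. A similar endpoint phenomenon for the Hausdorff--Young inequality appears in \cite{WYa}. Our numerical constants are far from optimal, see Question \ref{q}.

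Section 2 fixes the notation. In Section 3 we turn near-extremizers into almost fixed vectors of the multiplicative unitary. Section 4 relates such vectors to group-like projections, and Section 5 contains the counterexamples.

\section{PRELIMINARIES}
Let $\G=(\M,\Delta,\varphi,\psi)$ be a locally compact quantum group with $\psi=\varphi R$, where $R$ is the unitary antipode. The following facts are from \cite{KV,KV03}. Let $(\Hi,\Lambda)$ be the GNS construction of $\varphi$, with modular data $J,\nabla,\sigma$ and positive cone $\cP$. Let $\sigma'$ be the modular group of $\psi$ and $\nu$ the scaling constant. Hats refer to the dual. The multiplicative unitary is given by $W^*(\Lambda(a)\ot\Lambda(b))=(\Lambda\ot\Lambda)(\Delta(b)(a\ot1))$. It satisfies
\begin{equation}\label{W}
W_{12}W_{13}W_{23}=W_{23}W_{12},\qquad\Delta(x)=W^*(1\ot x)W,\qquad(\hat J\ot J)W(\hat J\ot J)=W^* .
\end{equation}
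The dual multiplicative unitary is $\hat W=\Sigma W^*\Sigma$, where $\Sigma$ is the flip. We have $R(x)=\hat Jx^*\hat J$. The antipode $S=R\tau_{-i/2}$ is injective and anti-multiplicative, and it maps $(\iota\ot\omega)(W)$ to $(\iota\ot\omega)(W^*)$. The groups $\sigma,\sigma',\tau$ commute, and
\begin{equation}\label{cov}
\Delta\sigma_t=(\tau_t\ot\sigma_t)\Delta,\qquad\Delta\tau_t=(\tau_t\ot\tau_t)\Delta=(\sigma_t\ot\sigma'_{-t})\Delta ,
\end{equation}
\[
\sigma'_t=\mathrm{Ad}\,\delta^{it}\circ\sigma_t,\quad R\sigma_t=\sigma'_{-t}R,\quad R\tau_t=\tau_tR,\quad\varphi\tau_t=\nu^{-t}\varphi,\quad\varphi\sigma_t'=\nu^t\varphi,
\]
\[
\sigma_t(\delta)=\nu^t\delta,\qquad\tau_t(\delta)=\delta,\qquad\Delta(\delta)=\delta\ot\delta .
\]
Let $P^{it}$ be the standard implementation of $\tau_t$. Then $W$ commutes with $P^{it}\ot P^{it}$ and $P^{it}\ot\nabla^{it}$, and $\nabla^{it}=P^{it}\hat J\hat\delta^{it}\hat J$.

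For $\omega,\phi\in\M_*$ put $\omega*\phi=(\omega\ot\phi)\Delta$ and $\Gamma_\omega=(\omega\ot\iota)\Delta$. Then $(\omega*\phi)R=\phi R*\omega R$, and $\Lambda(\Gamma_\omega a)=(\omega\ot\iota)(W^*)\Lambda(a)$ for $a\in\mathfrak N_\varphi$. We write $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$. On $\M$ we have $\omega_{\hat J\xi}=\omega_\xi R$.

We use the interpolation spaces of Terp \cite{Terp}. For $a,b\in\mathfrak N_\varphi$ put $\varphi_{a^*b}=\langle\,\cdot\,J\Lambda(a),J\Lambda(b)\rangle$, and extend linearly to $\mathfrak M_\varphi$. Let $\cL\supseteq\mathfrak M_\varphi$ be the space of $x\in\M$ for which some $\varphi_x\in\M_*$ satisfies $\varphi_x(w)=\varphi_w(x)$ for all $w\in\mathfrak M_\varphi$. This symmetry then holds for all $x,w\in\cL$. The space $\cL$ is the intersection of the compatible couple $(\M,\M_*)$, and $\|x\|_p$ is the norm of $(\M,\M_*)_{[1/p]}$. For $p<\infty$ this space is isometric to the Haagerup space $L^p$ by
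\[
x\mapsto x_{[1/p]}=D^{1/2p}xD^{1/2p},
\]
where $D$ is the density of $\varphi$. We identify $L^1=\M_*$, $L^2=\Hi$ and $L^2_+=\cP$. Then $x_{[1/2]}=\nabla^{1/4}\Lambda(x)$ for $x\in\mathfrak M_\varphi$.

As in \cite[Section 2]{WYb}, let $\cT$ be the $*$-algebra of those $a$ for which $\delta^{z_1}\sigma_{z_2}\tau_{z_3}(a)\delta^{z_4}$ is an entire function of $z\in\mathbb C^4$ with values in $\mathfrak N_\varphi\cap\mathfrak N_\varphi^*$, normed by $\|a\|+\|\Lambda(a)\|+\|\Lambda(a^*)\|$. Put $\cB=\operatorname{span}\cT^2$. By Gaussian smoothing, $\cT D^{1/s}$ is dense in $L^s$ for $2\le s<\infty$, and $\cB$ is dense in $L^p$ for $p<\infty$. The constant $Y^{u,v}_{p,q}$ is defined using $x,y\in\cB$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] If $\omega\in\M_*$ and $y\in\cL$, then $\Gamma_{\omega R}\,y\in\cL$ and $\varphi_{\Gamma_{\omega R}y}=\omega*\varphi_y$.
\item[(2)] The maps $U_t(y)=\delta^{it}y\delta^{it}$ preserve $\cL$ and all the norms $\|\cdot\|_p$. If $t\mapsto U_ty$ has an entire $\cL$-valued extension, then $Ry\in\cL$ and $\|Ry\|_1=\|U_{-i/2}y\|_1$.
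\end{itemize}
\end{lemma}
\begin{proof}
(1) For $a,b\in\mathfrak N_\varphi$ and $\eta\in\Hi$ we have $\Delta(b)(\eta\ot J\Lambda(a))=(1\ot JaJ)W^*(\eta\ot\Lambda(b))$. By \eqref{W}, the operator $\hat J\ot J$ sends this vector to $W\Delta(a)(\hat J\eta\ot J\Lambda(b))$. Comparing norms and using linearity, we get $\varphi_y(\Gamma_\omega w)=\varphi_w(\Gamma_{\omega R}y)$ for $y,w\in\mathfrak M_\varphi$. This is the claim for $y\in\mathfrak M_\varphi$. For $y\in\cL$ and $w\in\mathfrak M_\varphi$ it follows that $\varphi_w(\Gamma_{\omega R}y)=\varphi_{\Gamma_\omega w}(y)=\varphi_y(\Gamma_\omega w)$.

(2) The formula $J\Lambda(a\delta^{it})=\nu^{-t/2}\delta^{-it}J\Lambda(a)$ gives $\varphi_{U_tw}=\varphi_w\circ U_t$ for $w\in\mathfrak M_\varphi$, and then for $w\in\cL$. This proves the first claim. Define $\psi_w$ in the same way as $\varphi_w$. Let $w=a^*a$, where $a\in\mathfrak N_\psi e_n$ and $e_n$ is a Gaussian average of the $\delta^{it}$. Since $\Lambda_\psi(a)=\Lambda(a\delta^{1/2})$ and $J_\psi$ is a multiple of $J$, we have $\psi_w=\varphi_{U_{-i/2}w}$. By analytic continuation,
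\[
\varphi_{Rw}(Ry)=\psi_w(y)=\varphi_{U_{-i/2}y}(w).
\]
Letting $e_n\to1$ extends this to $w\in\mathfrak M_\psi$. Hence $\varphi_{Ry}=\varphi_{U_{-i/2}y}\circ R$.
\end{proof}

For $x,y\in\cL$ put $x\star y=\Gamma_{\varphi_xR}\,y$, so that $\varphi_{x\star y}=\varphi_x*\varphi_y$.

\section{YOUNG'S INEQUALITY}
For $x,y,w\in\cL$ put
\[
T(x,y,w)=(\varphi_x*\varphi_y)(w)=\varphi_w(x\star y).
\]
We record the exponents as the point $\theta=(1/p,1/q,1/r')$ of the triangle $\{\theta\in[0,1]^3:\theta_1+\theta_2+\theta_3=2\}$. We write $Y(\theta)=Y_{p,q}(\G)$ and $m(\theta)=\min_j(1-\theta_j)$.

\begin{proposition}\label{one}
For $x,w\in\cL$ and $y\in\cB$ we have $|T(x,y^\flat,w)|\le\|x\|_p\|y\|_q\|w\|_{r'}$.
\end{proposition}
\begin{proof}
For all $x,y,w\in\cL$, the two formulas for $T$ give
\[
|T(x,y,w)|\le\|x\|_1\|y\|_1\|w\|_\infty,\qquad|T(x,y,w)|\le\|x\|_1\|y\|_\infty\|w\|_1 .
\]
If $y$ is entire for $U$, Lemma \ref{basic} gives
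\[
T(x,y,w)=(\varphi_xR*\varphi_w)(y)=(\varphi_wR*\varphi_x)(Ry)=\varphi_{Ry}(\Gamma_{\varphi_w}x),
\]
so that $|T(x,y,w)|\le\|x\|_\infty\|U_{-i/2}y\|_1\|w\|_1$.

Suppose now that $\|x\|_p,\|y\|_q,\|w\|_{r'}<1$. Choose bounded holomorphic $\cL$-valued functions $f_j$ on the strip $0\le\Re z\le1$, taking the values $x,y,w$ at $\theta_j$, with $\|f_j(it)\|_\infty\le1$ and $\|f_j(1+it)\|_1\le1$. Let $g$ be a Gaussian probability density and $V_z=\int g(t-z)U_t\,dt$. The function
\[
T\big(f_1(z_1),V_{i(1-z_1)/2}f_2(z_2),f_3(z_3)\big),\qquad z_1+z_2+z_3=2,
\]
is bounded and holomorphic on the tube over the triangle. By the three estimates its modulus is at most $1$ over each vertex. By the three lines theorem it is at most $1$ at $\theta$. As $g$ concentrates at $0$, the element $V_{i/2p'}y$ tends to $y^\flat$ in $L^1$.
\end{proof}

If all $\theta_j>0$, the form $T(x,y^\flat,w)$ therefore extends to a form $T_\theta$ of norm $Y(\theta)\le1$ on $\prod_jL^{1/\theta_j}$. For $d=(u,v,-u-v)$, admissibility says that $\theta\pm d$ lie in the triangle, and $m_\pm=m(\theta\pm d)$.

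The group $\tau$ acts isometrically on the Haagerup spaces, by $\tau_t(x_{[s]})=\nu^{st}(\tau_tx)_{[s]}$. Put $\gamma_zX=(\tau_{-vz}X_1,\tau_{uz}X_2,X_3)$. If the $X_j$ come from $\cB$, then $z\mapsto T_\theta(\gamma_zX)$ is entire and bounded on horizontal strips. Put $T^d_\theta(X)=T_\theta(\gamma_{i/2}X)$. Up to a constant of modulus one, this is the pairing of $x*_{u,v}y$ with $w$.

\begin{lemma}\label{CS}
Suppose that $\theta\pm d$ lie in the triangle and have positive coordinates. Then $\|T^d_\theta\|^2\le Y(\theta+d)Y(\theta-d)$. Moreover, for $\alpha_j\in L^{2/(\theta_j+d_j)}$ and $\beta_j\in L^{2/(\theta_j-d_j)}$,
\begin{equation}\label{cs}
|T^d_\theta(\alpha_1^*\beta_1,\alpha_2^*\beta_2,\beta_3^*\alpha_3)|^2\le T_{\theta+d}(|\alpha_1|^2,|\alpha_2|^2,|\alpha_3|^2)\,T_{\theta-d}(|\beta_1|^2,|\beta_2|^2,|\beta_3|^2).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{cov}, composition with each of
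\[
(\sigma_t,\sigma'_{-t},\tau_t),\qquad(\tau_t,\sigma_t,\sigma_t),\qquad(\tau_t,\tau_t,\tau_t)
\]
multiplies $T$ by $\nu^{-t}$ or $\nu^{-2t}$. Apply these with $t=iu/2$, $t=i(u+v)/2$ and $t=-iu/2$ respectively. For $x_j\in\cB$ we obtain
\begin{equation}\label{twist}
|T(\tau_{-iv/2}x_1,\tau_{iu/2}x_2,x_3)|=|T(\sigma_{iu/2}x_1,\ \delta^{u/2}\sigma_{iv/2}(x_2)\delta^{-u/2},\ \sigma_{i(u+v)/2}x_3)|.
\end{equation}
First let $\alpha_j=a_jD^{(\theta_j+d_j)/2}$ and $\beta_j=b_jD^{(\theta_j-d_j)/2}$ with $a_j,b_j\in\cT$. The three products in \eqref{cs} then come from the elements
\[
\sigma_{-iu/2}(a_1^*b_1),\qquad\sigma_{-iv/2}(a_2^*b_2),\qquad\sigma_{-i(u+v)/2}(b_3^*a_3).
\]
Put $\tilde a_2=a_2\delta^{-(1-\theta_1-u)/2}$ and $\tilde b_2=b_2\delta^{-(1-\theta_1+u)/2}$. By \eqref{twist}, the left side of \eqref{cs} is the squared modulus of
\[
T(a_1^*b_1,\tilde a_2^*\tilde b_2,b_3^*a_3)=\big\langle\Delta(a_3)(J\Lambda(a_1)\ot J\Lambda(\tilde a_2)),\ \Delta(b_3)(J\Lambda(b_1)\ot J\Lambda(\tilde b_2))\big\rangle .
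\]
So in this case \eqref{cs} is the Cauchy--Schwarz inequality.

To pass to general elements, let $g$ be a Gaussian probability density. The form
\[
T^g(X)=\int g(t-i/2)\,T_\theta(\gamma_tX)\,dt
\]
is bounded. If $X$ comes from $\cB$, it equals $\int g(t)T^d_\theta(\gamma_tX)\,dt$. For the products considered above, we conclude that
\[
|T^g(X)|^2\le Y(\theta+d)Y(\theta-d)\prod_j\|\alpha_j\|^2\|\beta_j\|^2 .
\]
By continuity this holds for all $\alpha_j,\beta_j$. The polar decomposition factors every $X_j$ in this way with $\|\alpha_j\|\|\beta_j\|=\|X_j\|$. Hence $\|T^g\|^2\le Y(\theta+d)Y(\theta-d)$. Letting $g$ concentrate at $0$ gives the same bound for $T^d_\theta$. Now \eqref{cs} follows by density.
\end{proof}

For a triple $k=(k_1,k_2,k_3)$ of normal states, viewed in $L^1$, put
\[
F_k(\theta)=T_\theta(k_1^{\theta_1},k_2^{\theta_2},k_3^{\theta_3})\in[0,1].
\]
By \eqref{cs} with $d=0$, for every triple $X$ of elements of norm one there is a $k$ with $F_k(\theta)\ge|T_\theta(X)|$.

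\begin{lemma}\label{mid}
Under the assumption of Lemma \ref{CS}, for every $k$ there is a $k'$ with $F_{k'}(\theta+d)F_{k'}(\theta-d)\ge F_k(\theta)^2$.
\end{lemma}
\begin{proof}
The Poisson formula for the strip $|\Im z|\le\frac12$ gives
\[
T_\theta(X)=\int\frac{T^d_\theta(\gamma_tX)+T^{-d}_\theta(\gamma_tX)}2\,\frac{dt}{\cosh\pi t},
\]
first for $X$ from $\cB$ and then for all $X$. By \eqref{cs}, $F_k(\theta)$ is at most the mean of $(F_{\gamma_tk}(\theta+d)F_{\gamma_tk}(\theta-d))^{1/2}$ for the probability measure $dt/\cosh\pi t$. Take $k'=\gamma_tk$ for a suitable $t$.
\end{proof}

For a unit vector $\xi\in\Hi$ put
\[
\eps(\xi)=\|W(\xi\ot\xi)-\xi\ot\xi\|,\qquad\eps(\G)=\inf\{\eps(\xi):\xi\in\cP,\ \|\xi\|=1\}.
\]

\begin{proposition}\label{vector}
If $m(\theta)>0$ and $F_k(\theta)>0$, then there is a unit vector $\zeta\in\cP$ with
\[
\eps(\zeta)^2\le10^4\,m(\theta)^{-1}\log(1/F_k(\theta)).
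\]
\end{proposition}
\begin{proof}
\emph{Step 1: moving to two edges.} Let $\theta^*=(\frac34,\frac34,\frac12)$, the midpoint of $\theta'=(1,\frac12,\frac12)$ and $\theta''=(\frac12,1,\frac12)$. Let $n\ge1$ be minimal with $2^{-n}<2m(\theta)$, so that $2^n\le1/m(\theta)$. Then $\theta=2^{-n}\theta^*+(1-2^{-n})\theta^\circ$ with $\theta^\circ$ in the open triangle. Put $\theta^{(j)}=2^{j-n}\theta^*+(1-2^{j-n})\theta^\circ$. Each $\theta^{(j)}$ is the midpoint of $\theta^{(j+1)}$ and $\theta^\circ$. Applying Lemma \ref{mid} $n+1$ times, we find a triple $l$ of states with
\[
F'F''=e^{-\eta},\qquad F'=F_l(\theta'),\quad F''=F_l(\theta''),\qquad\eta\le\frac2{m(\theta)}\log\frac1{F_k(\theta)} .
\]
It suffices to find $\zeta$ with $\eps(\zeta)^2\le5000\,\eta$. Since $\eps(\zeta)\le2$ for every $\zeta$, we may assume $\eta<\frac14$. Put $\omega=l_1$, $\xi=l_1^{1/2}$, $\xi_2=l_2^{1/2}$ and $\xi_3=l_3^{1/2}$.

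\emph{Step 2: left and right convolutions commute.} By Lemma \ref{basic} and interpolation, $K_\omega y_{[1/2]}=(\Gamma_\omega y)_{[1/2]}$ defines a contraction of $\Hi$ which preserves $\cP$, and $K_\omega^*=K_{\omega R}$. We have $F'=\langle\xi_2,K_\omega\xi_3\rangle$.

For $y\in\cB$, Proposition \ref{one} at $\theta''$ shows that $x_{[1/2]}\mapsto(x\star U_{i/4}y)_{[1/2]}$ has norm at most $\|y\|_1$. By associativity of convolution, this operator commutes with $K_\omega$ and $K_{\omega R}$. Letting $y$ tend to $l_2$ in $L^1$, we obtain a contraction $\Psi$ which commutes with $K_\omega$ and $K_\omega^*$, and which satisfies $F''=\langle\Psi\xi,\xi_3\rangle$. With $N=(1-K_\omega^*K_\omega)^{1/2}$ we get
\[
\|N\xi\|\le\|\Psi^*N\xi_3\|+\|\xi-\Psi^*\xi_3\|\le\sqrt{1-F'^2}+\sqrt{2-2F''}\le2\sqrt\eta .
\]
Thus the unit vector $\zeta=K_\omega\xi/\|K_\omega\xi\|\in\cP$ satisfies $\langle K_\omega\xi,\zeta\rangle\ge1-4\eta$.

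\emph{Step 3: passing to $W$.} Let $B=(\omega\ot\iota)(W^*)$, so that $B\Lambda(a)=\Lambda(\Gamma_\omega a)$. As $\Gamma_\omega$ preserves adjoints, $JBJ\nabla^{1/2}\subseteq\nabla^{1/2}B$. Hence $\nabla^{it}B\nabla^{-it}$ extends to a bounded holomorphic function on $-\frac12\le\Im z\le0$. Its values at $-i/2$ and $-i/4$ are $JBJ$ and $K_\omega$.

Write $\xi^t=P^{it}\xi$ and $\zeta^t=P^{it}\zeta$, and let $d\mu=2\,dt/\cosh2\pi t$, a symmetric probability measure. Recall that $J$ fixes $\xi$ and $\zeta$, and that $W$ commutes with $P^{it}\ot\nabla^{it}$. The Poisson formula therefore gives
\[
\langle K_\omega\xi,\zeta\rangle=\int\Re\langle\nabla^{it}B\nabla^{-it}\xi,\zeta\rangle\,d\mu=\int\Re\langle W^*(\xi^t\ot\xi),\xi^t\ot\zeta\rangle\,d\mu .
\]
So $f(t)=\|W(\xi^t\ot\zeta)-\xi^t\ot\xi\|$ satisfies $\|f\|_{L^2(\mu)}^2\le8\eta$.

\emph{Step 4: the pentagon equation.} Put $g(t)=\|W(\zeta^t\ot\zeta)-\zeta^t\ot\zeta\|$. Since $W$ commutes with $P^{it}\ot P^{it}$, we have $\|W(\xi^s\ot\zeta^t)-\xi^s\ot\xi^t\|=f(s-t)$, and similarly for $g$. Apply $W_{23}=W_{13}^*W_{12}^*W_{23}W_{12}$ to $\xi^{t/2}\ot\zeta^t\ot\zeta$, one factor at a time. This gives
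\[
g(t)\le2f(-t/2)+f(t)+f(t/2).
\]
The functions $f(\pm t/2)$ have norm at most $\sqrt2\|f\|$ in $L^2(\mu)$, so $\|g\|\le(1+3\sqrt2)\|f\|$. Next apply $W_{13}=W_{12}^*W_{23}W_{12}W_{23}^*$ to $\zeta\ot\zeta^t\ot\zeta$. This gives $g(0)\le2g(t)+2g(-t)$. Hence $\eps(\zeta)=g(0)\le4\|g\|\le21\|f\|$, and $\eps(\zeta)^2\le3528\,\eta$.
\end{proof}

\begin{theorem}\label{upper}
For every $\G$, all exponents and all admissible $(u,v)$,
\[
Y^{u,v}_{p,q}(\G)\le\exp\big(-10^{-4}\,m\,\eps(\G)^2\big).
\]
\end{theorem}
\begin{proof}
For $d=0$ this follows from Propositions \ref{one} and \ref{vector}. If $d\ne0$, then $\theta$ is not a vertex, so $\theta\pm\lambda d$ have positive coordinates for $0\le\lambda<1$. Apply Lemma \ref{CS} to $\lambda d$, and let $\lambda\to1$ with $x,y,w\in\cB$ fixed.
\end{proof}

\begin{remark}\label{compare}\rm
The paper \cite{LWW} uses the functionals $x\varphi=\varphi_{\sigma_{i/2}(x)}$ and the norms $\|xD^{1/p}\|_p=\|\sigma_{i/2p}(x)\|_p$. In its notation $\rho_t(y\varphi)=(\tau_t(y)\delta^{-it})\varphi$. Put $a=1/p'$ and $b=1/q'$, and substitute $x_1=\sigma_{i/2p}(x)$, $x_2=\sigma_{i/2q}(y)$. Up to a constant of modulus one, \eqref{LWW} becomes the bound by $\|x_1\|_p\|x_2\|_q\|x_3\|_{r'}$ for
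\[
T\big(\sigma_{ia/2}x_1,\ \sigma_{ib/2}\tau_{-ia}(x_2)\delta^{-a},\ \sigma_{i(a+b)/2}x_3\big).
\]
By \eqref{twist}, this form has modulus $|T(\tau_{-ib/2}x_1,\tau_{-ia/2}x_2^\flat,x_3)|$. So \eqref{LWW} is the case $(u,v)=(-a,b)$, which is admissible whenever $p,q\le2$.

If $\tau_{-ia}$ is omitted, the same computation identifies the inequality $\|x*y\delta^{-1/p'}\|_r\le\|x\|_p\|y\|_q$, with the convolution and norms of \cite{LWW}, as the case $(u,v)=(a,b)$. This pair is admissible for $r\le2$, and it has $m>0$ if $p,q>1$ and $r<2$. If $\tau$ is trivial, both inequalities have best constant $Y_{p,q}(\G)$.
\end{remark}

\section{GROUP-LIKE PROJECTIONS}
By \cite[Proposition 4.2 and Corollary 4.6]{LWW}, an integrable group-like projection $h$ is invariant, and $\Delta(h)\ge h\ot h$. Every invariant projection $h$ lies in $\cB$, and it satisfies $\varphi_h=\varphi(h\cdot h)$ and $\|h\|_p\le\varphi(h)^{1/p}$. In particular $\kappa(\G)=\sup_hT(h,h,h)/\varphi(h)^2$, and
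\begin{equation}\label{lower}
\kappa(\G)\le Y^{u,v}_{p,q}(\G).
\end{equation}
For unit vectors $\eta,\xi$, the formula $\Delta(x)=W^*(1\ot x)W$ gives, on $\M$,
\begin{equation}\label{absorb}
\|\omega_\eta*\omega_\xi-\omega_\xi\|\le2\|W(\eta\ot\xi)-\eta\ot\xi\|.
\end{equation}
If $J\xi=\xi$, then by \eqref{W} the right side does not change when $\eta$ is replaced by $\hat J\eta$. So it also bounds $\|\omega_\eta R*\omega_\xi-\omega_\xi\|$.

\begin{lemma}\label{modular}
If $\eps=\eps(\xi)<\frac18$, then $\|\delta^{it}\xi-\xi\|^2\le8\eps$ and $\|\hat\delta^{it}\xi-\xi\|^2\le8\eps$ for all $t$. Moreover $1$ is an eigenvalue of $\delta$ and of $\hat\delta$, and $\nu=1$.
\end{lemma}
\begin{proof}
Put $\chi(t)=\omega_\xi(\delta^{it})$. By \eqref{absorb}, $|\chi|\,|1-\chi|\le2\eps<\frac14$, so $\Re\chi$ never equals $\frac12$. By continuity $\Re\chi>\frac12$, whence $|1-\chi|\le4\eps$. By the mean ergodic theorem, the spectral projection $e$ of $\delta$ at $1$ is nonzero. If $\nu\ne1$, the projections $\sigma_t(e)$ would be mutually orthogonal, contradicting strong continuity. The same argument applies to $\hat W$.
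\end{proof}

\begin{proposition}\label{flat}
There is a universal constant $C$ with $1-\kappa(\G)\le C\eps(\G)^{1/8}$.
\end{proposition}
\begin{proof}
Let $\xi\in\cP$ be a unit vector with $\eps(\xi)\le\eps$, where $\eps>0$ is small. All implied constants will be universal. Put $\omega=\omega_\xi$. By \eqref{absorb}, $\omega$ is within $2\eps$ of the $R$-invariant state $\omega R*\omega$. Hence $\|\omega R-\omega\|\le4\eps$.

\emph{Step 1: an invariant vector.} The unitary $\hat J\hat\delta^{it}\hat J=P^{-it}\nabla^{it}$ implements $\sigma_t\tau_{-t}$. By Lemma \ref{modular} it moves $\hat J\xi$ by $O(\eps^{1/2})$. So $\omega R$ is invariant under $\sigma_t\tau_{-t}$ up to $O(\eps^{1/2})$, uniformly in $t$. It follows that $\omega$ is invariant, up to the same order, under each of
\[
\sigma_t\tau_{-t},\qquad R\sigma_t\tau_{-t}R=\sigma'_{-t}\tau_{-t},\qquad\mathrm{Ad}\,\delta^{it}=\sigma'_t\sigma_{-t}.
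\]
The product of these three automorphisms is $\tau_{-2t}$. So the same holds for $\tau_t$ and $\sigma_t$. By the Powers--St\o rmer inequality, $P^{it}$ and $\nabla^{it}$ move $\xi$ by $O(\eps^{1/4})$, uniformly in $t$. So do $\delta^{it}$ and $J\delta^{it}J$.

These four unitary groups commute, because $\nu=1$. The projection onto their joint fixed space preserves $\cP$, since it is a product of averages of $P^{it}$, of $\nabla^{it}$, and of $eJeJ$, with $e$ as in Lemma \ref{modular}. Projecting and normalizing, we get a jointly fixed unit vector $\xi_0\in\cP$ with $\eps(\xi_0)\le\eps_0:=C_0\eps^{1/4}$. Put $\omega_0=\omega_{\xi_0}$. We write $\approx$ for equality up to $O(\eps_0^{1/2})$, in norm for functionals. As before, $\omega_0*\omega_0\approx\omega_0\approx\omega_0R$.

\emph{Step 2: a first projection.} By the Pedersen--Takesaki theorem \cite{Tak}, $\omega_0=\varphi(k\,\cdot)$ for a unique $k\ge0$ affiliated with the centralizer of $\varphi$. This $k$ is fixed by $\tau$ and supported under $e$. Hence its nonzero spectral projections $k_E$, for Borel sets $E\subset(0,\infty)$ bounded away from $0$, are invariant projections.

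Put $z=1-\Re(\iota\ot\omega_{\xi_0})(W)\in\M_+$, so that $2\omega_\eta(z)=\|W(\eta\ot\xi_0)-\eta\ot\xi_0\|^2$. Let $\beta$ be the density of the measure $E\mapsto\varphi(k_Ezk_E)$ with respect to $E\mapsto\varphi(k_E)$. The mean of $\beta$ for the probability measure $E\mapsto\omega_0(k_E)$ is $\omega_0(z)\le\eps_0^2/2$. By Markov's inequality there is a set $E\subseteq\{\beta\le\eps_0\}$, bounded away from $0$, with $\omega_0(k_E)\ge1-\eps_0$. Put $n=\varphi(k_E)$ and $\phi=\varphi_{k_E}/n$. Then $\phi(z)\le\eps_0$, so $\phi R*\omega_0\approx\omega_0$ by \eqref{absorb}. Composing with $R$ gives $\omega_0R*\phi\approx\omega_0$.

\emph{Step 3: an almost group-like projection.} Let $x=\Gamma_{\omega_0}(k_E)$. Then $0\le x\le1$ and $\varphi(x)=n$. By \eqref{cov} and $\Delta(\delta)=\delta\ot\delta$, we have $\sigma_t(x)=\tau_t(x)=\delta^{it}x=x$. By Lemma \ref{basic},
\[
\varphi_x/n=\omega_0R*\phi\approx\omega_0,\qquad\varphi(x^2)/n\approx\omega_0(x)=(\omega_0*\omega_0)(k_E)\approx1 .
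\]
The projection $h=1_{[1/2,1]}(x)$ satisfies $|h-x|\le2(x-x^2)$. So $h$ is invariant and $\varphi_h/n\approx\omega_0$. Evaluating at $1$ and at $h$, we get $\varphi(h)/n\approx1$ and $\omega_0(h)\approx1$. Therefore $T(h,h,h)/\varphi(h)^2\approx(\omega_0*\omega_0)(h)\approx1$.
\end{proof}

Combining Theorem \ref{upper}, inequality \eqref{lower} and Proposition \ref{flat}, we obtain the criterion.

\begin{theorem}\label{criterion}
There is a universal $c>0$ such that $\kappa(\G)\le Y^{u,v}_{p,q}(\G)\le\exp(-c\,m\,(1-\kappa(\G))^{16})$ for every $\G$, all exponents and all admissible $(u,v)$. If $m>0$, the conditions $Y^{u,v}_{p,q}(\G)=1$, $\kappa(\G)=1$ and $\eps(\G)=0$ are equivalent.
\end{theorem}

Lemma \ref{modular} and Theorem \ref{upper} also give a universal gap in the following cases.

\begin{corollary}
If $\nu\ne1$, or if $1$ is not an eigenvalue of $\delta$ or not an eigenvalue of $\hat\delta$, then $Y^{u,v}_{p,q}(\G)\le\exp(-10^{-6}m)$.
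\end{corollary}

We turn to exactly fixed vectors. In finite dimension these underlie the pre-subgroups of Baaj, Blanchard and Skandalis \cite{BBS}. The first assertion below also follows from the theory of normal idempotent states \cite{KaSo}. We give a direct proof, which yields the second assertion too.

\begin{proposition}\label{fixed}
Suppose that $\eps(\xi)=0$ for a unit vector $\xi\in\Hi$. Then $\G$ has an integrable group-like projection, and $C_0(\G)C_0(\hat\G)$ contains an operator of rank one.
\end{proposition}
\begin{proof}
Let $h=(\iota\ot\omega_\xi)(W)\in C_0(\G)$. From $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$ we get $h^2=h$. As $h$ is a contraction, it is a projection. Moreover $h\xi=\xi$, and $W$ fixes $h\Hi\ot\xi$ pointwise. Since $\Delta(h)=(\iota\ot\iota\ot\omega_\xi)(W_{13}W_{23})$, it follows that $(h\ot1)\Delta(h)=h\ot h$. So $h'=R(h)$ is group-like.

For $\zeta\in\Hi$ let $x=(\iota\ot\langle\,\cdot\,\xi,\zeta\rangle)(W)$. Then $S(h)=h$ and $S(hx)=S(x)h=\langle\xi,\zeta\rangle h$. Hence $hx=\langle\xi,\zeta\rangle h$. This means that $(h\ot1)W(\eta\ot\xi)=h\eta\ot\xi$ for all $\eta$. Consequently $h\,(\iota\ot\omega_\xi)\Delta(y)=\omega_\xi(y)h$ for $y\in\M$. Taking adjoints and applying $R$, we get, with $\phi=\omega_\xi R$,
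\[
h'\,\Gamma_\phi(y)=\Gamma_\phi(y)h'=\phi(y)h'.
\]
For $y\in\mathfrak M_\varphi^+$ with $\phi(y)>0$ this gives $\phi(y)h'\le\Gamma_\phi(y)$, so $\varphi(h')\le\varphi(y)/\phi(y)<\infty$. Finally $h'(\phi\ot\iota)(W^*)\Lambda(y)=\phi(y)\Lambda(h')$ for $y\in\mathfrak N_\varphi$, which exhibits the rank one operator.
\end{proof}

\begin{corollary}\label{attained}
Let $1<p,q,r<\infty$. There are nonzero $x\in L^p$ and $y\in L^q$ with $\|x*_{0,0}y\|_r=\|x\|_p\|y\|_q$ if and only if $\G$ has an integrable group-like projection.
\end{corollary}
\begin{proof}
Such a projection $h$ gives equality with $x=y=h$. Conversely, equality gives a triple $k$ with $F_k(\theta)=1$. Apply Propositions \ref{vector} and \ref{fixed}.
\end{proof}

For trivial scaling group, almost fixed vectors are close to fixed ones. The proof is a Newton iteration, in the spirit of the correction of approximate representations in \cite{Kaz}. The pentagon equation plays the role of the cocycle identity.

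\begin{proposition}\label{stable}
Suppose that $\tau$ is trivial. If $\xi\in\Hi$ is a unit vector with $\eps(\xi)\le\frac1{50}$, then there is a unit vector $\xi_\infty$ with $\eps(\xi_\infty)=0$ and $\|\xi_\infty-\xi\|\le7\eps(\xi)$.
\end{proposition}
\begin{proof}
Write $\xi^*=\langle\,\cdot\,,\xi\rangle$, $\eps=\eps(\xi)$ and $\Omega=\xi\ot\xi$. Put
\[
E=W\Omega-\Omega,\quad E'=\Omega-W^*\Omega,\qquad a=(\omega_\xi\ot\iota)(W),\quad b=(\iota\ot\omega_\xi)(W^*),
\]
\[
\eta_1=\xi-b\xi=(1\ot\xi^*)E',\qquad\eta_2=\xi-a\xi=-(\xi^*\ot1)E .
\]
The vectors $E,E',\eta_1,\eta_2$ have norm at most $\eps$. For $\eta\in\Hi$ define $C_\eta\zeta=(\xi^*\ot1)W(\zeta\ot\eta)$, so that $\|C_\eta\|\le\|\eta\|$. Put $C=C_\xi$ and $K=C-\xi\xi^*$. Note that $C^*\zeta=(1\ot\xi^*)W^*(\xi\ot\zeta)$, and so $K^*\xi=-\eta_1$.

Since $S=R$, we have
\[
\langle C\zeta,\zeta'\rangle=\langle W(\zeta\ot\xi),\xi\ot\zeta'\rangle=\langle W^*(\hat J\xi\ot\xi),\hat J\zeta\ot\zeta'\rangle .
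\]
So $C$ has Hilbert--Schmidt norm $1$, and
\[
\|K\|^2\le\|K\|_{HS}^2=2-2\Re\langle W\Omega,\Omega\rangle=\eps^2 .
\]
This is the only use of the assumption on $\tau$.

Apply $W_{13}W_{23}W_{12}^*=W_{12}^*W_{23}$ to $\Omega\ot\eta$, and then apply $\xi^*$ to the middle leg. This gives $W(\xi\ot a\eta)-W(1\ot C_\eta)E'=(C^*\ot1)W(\xi\ot\eta)$, that is,
\begin{equation}\label{cocycle}
(W-1)(\xi\ot a\eta)=(K^*\ot1)W(\xi\ot\eta)+W(1\ot C_\eta)E' .
\end{equation}
Passing to $\hat W$ exchanges $a$ with $b$ and $C$ with $C^*$. Hence
\begin{equation}\label{n1}
\|(W-1)(\xi\ot a\eta)\|\le2\eps\|\eta\|,\qquad\|(W-1)(b\eta\ot\xi)\|\le2\eps\|\eta\| .
\end{equation}
For $\eta=\xi$, the right side of \eqref{cocycle} equals $(W-1)(\eta_1\ot\xi)+(K^*\ot1)E+W(1\ot K)E'$. Therefore
\begin{equation}\label{n2}
\|(W-1)(\Omega-\eta_1\ot\xi-\xi\ot\eta_2)\|\le2\eps^2 .
\end{equation}
Next apply $W_{12}W_{23}^*-W_{23}^*W_{12}=W_{23}^*W_{12}(W_{13}-1)$ to $\xi\ot\xi\ot\xi$, and apply $\xi^*$ to the outer legs. This gives
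\begin{align*}
(ab-ba)\xi&=(1\ot\xi^*)W^*(C\ot1)E=-C^*\eta_2+(1\ot\xi^*)W^*(K\ot1)E\\
&=-\langle\eta_2,\xi\rangle\xi+\eta_3,\qquad\text{where }\|\eta_3\|\le2\eps^2 .
\end{align*}

Now put $\xi'=ba\xi$ and $w=\xi-\xi'$. Then $\|w\|\le2\eps$, and
\[
w=\eta_1+b\eta_2=\eta_2+a\eta_1-\langle\eta_2,\xi\rangle\xi+\eta_3 .
\]
Using the first expression in the first leg and the second in the second leg, we find
\[
\xi'\ot\xi'=(\Omega-\eta_1\ot\xi-\xi\ot\eta_2)-b\eta_2\ot\xi-\xi\ot a\eta_1+\langle\eta_2,\xi\rangle\Omega-\xi\ot\eta_3+w\ot w .
\]
By \eqref{n1} and \eqref{n2}, $\|(W-1)(\xi'\ot\xi')\|\le(2+2+2+1+4+8)\eps^2=19\eps^2$. As $\|\xi'\|\ge0.96$, the unit vector $\xi_1=\xi'/\|\xi'\|$ satisfies
\[
\eps(\xi_1)\le21\eps^2\le0.42\,\eps,\qquad\|\xi_1-\xi\|\le4\eps .
\]
Iterating, we obtain a Cauchy sequence whose limit is fixed and lies within $4\eps/0.58\le7\eps$ of $\xi$.
\end{proof}

Let $\cF_p$, $1\le p\le2$, be the $L^p$-Fourier transform of \cite{Cas,Cooney}.

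\begin{theorem}\label{fournier}
Let $\G$ have trivial scaling group. If $\G$ has an integrable group-like projection, then $Y_{p,q}(\G)=\|\cF_p\|=1$. Otherwise
\[
Y_{p,q}(\G)\le\exp\big(-4\cdot10^{-8}\min\{\tfrac1{p'},\tfrac1{q'},\tfrac1r\}\big),\qquad\|\cF_p\|\le\exp\big(-10^{-8}\min\{\tfrac1{p'},\tfrac1p-\tfrac12\}\big).
\]
\end{theorem}
\begin{proof}
The first case is due to \cite{LWW}; see also \eqref{lower}. In the second case $\eps(\G)\ge\frac1{50}$, by Propositions \ref{stable} and \ref{fixed}. So Theorem \ref{upper} gives the bound on $Y_{p,q}$.

For the Fourier transform we use the conventions of \cite{LWW}, in which $\cF_p(x)=\lambda(x\varphi)\hat D^{1/p'}$ with $\lambda(\omega)=(\omega\ot\iota)(W)$. Let $x\in\cB$ and $y=R(x^*)\delta^{3/4}$. Since $R$ exchanges the two Haar weights, $\|yD^{3/4}\|_{4/3}=\|xD^{3/4}\|_{4/3}$. From $\lambda(x\varphi)^*=\lambda(R(x^*)\psi)$ and $\hat\sigma_t\lambda=\lambda\rho_t$ we get $\cF_{4/3}(y)=\cF_{4/3}(x)^*$. By \cite[Proposition 3.7]{LWW},
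\[
\cF_{4/3}(x)\cF_{4/3}(y)=\cF_2(x*\rho_{-i/4}(y)).
\]
Taking $L^2$-norms and using Remark \ref{compare}, we obtain $\|\cF_{4/3}\|^2\le Y_{4/3,4/3}(\G)\le\exp(-10^{-8})$. Interpolation with $\|\cF_1\|\le1$ and $\|\cF_2\|=1$ finishes the proof.
\end{proof}

\begin{question}\label{q}
In the second case of Theorem \ref{fournier}, is $Y_{p,q}(\G)\le Y_{p,q}(\mathbb R)$? This holds for unimodular groups \cite{Sat}. Our method does not decide it.
\end{question}

\section{COUNTEREXAMPLES}
Let $\mathcal S$ be an infinite set of odd primes with $\sum_{\ell\in\mathcal S}1/\ell<\infty$. Let $\mathbb A$ be the restricted product of the fields $\mathbb Q_\ell$, $\ell\in\mathcal S$, with respect to the rings $\mathbb Z_\ell$. Baaj, Skandalis and Vaes \cite{BSV} showed that two copies of $\mathbb A^\times$ form a matched pair in the $ax+b$ group of $\mathbb A$. They proved that the bicrossed product $\G_{\mathcal S}$ is a locally compact quantum group which is not semi-regular: the closed linear span of $C_0(\G_{\mathcal S})C_0(\hat\G_{\mathcal S})$ contains no nonzero compact operator.

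In the coordinates of \cite{VV}, the two actions are defined almost everywhere by
\[
\alpha_g(s)=g(s-1)+1,\qquad\beta_s(g)=gs/\alpha_g(s)\qquad(g,s\in\mathbb A^\times).
\]
The algebra $\M$ acts on $\Hi=L^2(\mathbb A^\times\times\mathbb A^\times)$. It is generated by the translations $\lambda_g\ot1$ and by the multiplication operators $\alpha(F)(g,s)=F(\alpha_g(s))$. The weight $\varphi$ is the dual weight of the Haar measure, with $\Lambda((\lambda(f)\ot1)\alpha(F))=f\ot F$. Finally,
\[
(W\zeta)(g,s,k,t)=\zeta(\beta_{t'}(k)g,\ s,\ k,\ t'),\qquad t'=\alpha_g(s)^{-1}t .
\]

\begin{theorem}\label{adele}
The quantum group $\G_{\mathcal S}$ has no integrable group-like projection, but $Y^{u,v}_{p,q}(\G_{\mathcal S})=1$ for all exponents and all admissible $(u,v)$.
\end{theorem}
\begin{proof}
An integrable group-like projection $h$ would give the fixed vector $\Lambda(h)\ot\Lambda(h)$ of $W$. By Proposition \ref{fixed}, this would contradict the theorem of \cite{BSV}. By Theorem \ref{criterion} it remains to show that $\eps(\G_{\mathcal S})=0$.

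For $N\in\mathbb N$ consider the compact open subgroup
\[
O=\prod_{\ell\le N}(1+\ell\mathbb Z_\ell)\times\prod_{\ell>N}\mathbb Z_\ell^\times
\]
of $\mathbb A^\times$, and normalize the Haar measure by $|O|=1$. Let $X=\{(g,s)\in O^2:\alpha_g(s)\in O\}$. On $X$ we also have $\beta_s(g)\in O$. The condition defining $X$ is automatic at the primes $\ell\le N$. At a prime $\ell>N$, for fixed $s$, it excludes at most one residue class of $g$. Hence
\[
|X|\ge\prod_{\ell>N}\Big(1-\frac1{\ell-1}\Big)\longrightarrow1\qquad(N\to\infty).
\]
The element $x=\alpha(1_O)(\lambda(1_O)\ot1)\alpha(1_O)$ is positive and integrable, and $\Lambda(x)=1_X$. As for any dual weight of this kind, $\nabla$ is multiplication by a power of the Radon--Nikodym derivative of $s\mapsto\alpha_g(s)$. This derivative is the module of $\beta_s(g)$, which equals $1$ on $X$. Thus $1_X=\nabla^{1/4}\Lambda(x)\in\cP$.

The set of $(g,s,k,t)$ with $(g,s)\in X$ and $(k,t')\in X$ is contained in $O^4$ and has measure $|X|^2$. On this set $W1_{O^4}=1$. So $\langle W1_{O^4},1_{O^4}\rangle\ge|X|^2\to1$. Since $\|1_X-1_{O^2}\|\to0$, we conclude that $\eps(1_X/\|1_X\|)\to0$.
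\end{proof}

For the last example let $0<\mu<1$, and let $\G_\mu$ be the quantum $E(2)$ group. We use the following facts from \cite[Section 3]{WYa}. The algebra $\M$ acts on $\ell^2(\mathbb Z^2)$ and is generated by $\mathsf v\xi_{j,k}=\xi_{j-1,k}$ and $\mathsf n\xi_{j,k}=\mu^j\xi_{j,k+1}$, with
\[
\Delta(\mathsf v)=\mathsf v\ot\mathsf v,\qquad\Delta(\mathsf n)=\mathsf n\ot\mathsf v\dotplus\mathsf v^*\ot\mathsf n,\qquad\varphi=\psi=\sum_j\mu^{2j}\omega_{\xi_{j,0}} .
\]
The elements fixed by both $\sigma$ and $\tau$ are the functions of $|\mathsf n|$, and there is no integrable group-like projection.

\begin{theorem}\label{etwo}
If $(u,v)$ is admissible and $m>0$, then $(1-2\mu^2)(1-\mu^2)^2\le Y^{u,v}_{p,q}(\G_\mu)<1$.
\end{theorem}
\begin{proof}
The invariant projections are the spectral projections $h_I$ of $|\mathsf n|$ for the sets $\{\mu^j:j\in I\}$, where $I\subset\mathbb Z$ is nonempty and bounded below. The automorphism $\mathrm{Ad}\,\mathsf v$ preserves $\Delta$, rescales $\varphi$ and translates $I$. So in computing $\kappa(\G_\mu)$ we may assume that $\min I=0$.

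These sets $I$ form a compact space in the product topology. On this space $I\mapsto\varphi_{h_I}$ is norm continuous and $I\mapsto h_I$ is $\sigma$-weakly continuous. Hence the supremum $\kappa(\G_\mu)$ is attained at some $h$. If it were $1$, then $\Delta(h)\ge h\ot h$, and $W$ would fix $\Lambda(h)\ot\Lambda(h)$. This is impossible by Proposition \ref{fixed}. Thus $\kappa(\G_\mu)<1$.

Now take $h=h_{\{0,1,2,\dots\}}$ and $\zeta=\xi_{0,0}\ot\xi_{0,0}$. Then $\varphi(h)=(1-\mu^2)^{-1}$ and $1-h\le\mu^2|\mathsf n|^2$. Since $\|\Delta(\mathsf n)\zeta\|^2=2$, we get
\[
T(h,h,h)\ge\langle\Delta(h)\zeta,\zeta\rangle\ge1-2\mu^2 .
\]
Both bounds now follow from Theorem \ref{criterion}.
\end{proof}

\end{document}
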